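\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cut}{Cut}
\newcommand{\eps}{\varepsilon}

\title[A short proof of sharp linear volume growth]{A short proof of sharp linear volume growth for $3$-manifolds with positive scalar curvature and asymptotically nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete noncompact $3$-manifold whose scalar curvature is at least $2$ outside a compact set and whose Ricci lower bound tends to $0$ at infinity. We show that $M$ has a finite number $k$ of ends and that $\limsup_{R\to\infty}\Vol B(p,R)/R\le4\pi k$. Huang and Liu proved this bound under additional decay and topological hypotheses, using Cheeger--Colding theory, Ricci flow and RCD spaces. Our proof uses only the existence of $\mu$-bubbles and the Laplacian comparison theorem.
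\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a complete, connected, noncompact Riemannian $3$-manifold without boundary. We fix $p\in M$ and write $d_q=d(q,\cdot)$ and $r=d_p$.

\begin{thm}\label{main}
Suppose that $\Sc\ge2$ outside a compact set and that $\Ric\ge-f(r)$, where $f(s)\to0$ as $s\to\infty$. Then $M$ has a finite number $k$ of ends, and
\begin{equation}\label{sharp}
\limsup_{R\to\infty}\frac{\Vol B(p,R)}{R}\le4\pi k .
\end{equation}
\end{thm}

Equality holds if each end is a half-cylinder over the unit sphere.

\subsection*{Previous results}
The best previous result we know in this setting is the main theorem of Huang and Liu \cite{HL}. They assume in addition that $k$ and $b_1(M)$ are finite, and prove that
\begin{enumerate}
\item[(i)] the left side of \eqref{sharp} is finite;
\item[(ii)] \eqref{sharp} holds if also $f$ is nonincreasing and $\int_0^\infty sf(s)\,ds<\infty$.
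\end{enumerate}
Their proof of (i) uses $\mu$-bubbles and the Cheeger--Colding almost splitting theorem. For (ii) they prove a volume comparison for Busemann functions and deduce that $M$ is noncollapsed. They then study the limits of $M$ at infinity by Ricci flow and RCD theory.

More proofs are known when $\Ric\ge0$. Linear growth is due to Munteanu and Wang \cite{MW}. It was reproved with $\mu$-bubbles and almost splitting by Chodosh, Li and Stryker \cite{CLS} and by Y.~Wang \cite{W}. Wei, Xu and Zhang \cite{WXZ} obtained the sharp constant, again using almost splitting; see also Antonelli and Xu \cite{AX}. Zhou and Zhu \cite{ZZ} treat positive bi-Ricci curvature in dimensions up to $7$, and Zhu \cite{Z26} treats all dimensions. The proof in \cite{ZZ} avoids almost splitting. Instead it uses three global theorems on manifolds with $\Ric\ge0$: Cheeger--Gromoll splitting, the Shen--Sormani theorem on codimension one homology, and Sormani's theorem on the properness of Busemann functions.

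Recent preprints of Antonelli \cite{A}, Ge \cite{Ge}, and Kong and Zhu \cite{KZ} prove Gromov's volume growth conjecture for $\Ric\ge0$ in all dimensions, without the sharp constant. Koirala \cite{K} allows a constant negative Ricci lower bound, at the cost of an exponential factor.

\subsection*{What is new}
Theorem \ref{main} contains both (i) and (ii). It also removes the decay condition on $f$ and both topological hypotheses.

The proof uses no splitting theorem, limit space, Busemann function, noncollapsing estimate or flow. The main difficulty in the $\mu$-bubble approach is to rule out long side branches of an end, which could carry extra volume. We observe that a side branch next to a $\mu$-bubble has a definite excess, by the triangle inequality, and that one application of the maximum principle forbids this (Lemma \ref{tube}). All the estimates then take place in balls of fixed radius that move out along a single ray. This is why neither the decay rate nor the topology matters.

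The other ingredients are known, and we prove them in the form we need. The strategy of using separating $\mu$-bubbles is from \cite{CLS}, and their radius bound is the argument of Schoen and Yau \cite{SY}. The maximum principle for the excess goes back to Abresch and Gromoll \cite{AG}. Tubes around a geodesic in the universal cover are used in \cite{W}. The comparison of distance spheres with $\mu$-bubbles is the key idea of \cite{WXZ}.

\section{Two standard tools}

We write $\Delta F(x)\le c$ if there is a smooth function near $x$ that touches $F$ from above at $x$ and has Laplacian at most $c$ there. This cannot hold with $c<0$ at a local minimum of $F$. A \emph{segment} is a minimizing geodesic, and $|\cdot|$ applied to a surface denotes area.

\medskip
\noindent\textbf{(A) Laplacian comparison.}
\emph{If $\Ric\ge-2\ell^{-2}$ on $B(x,\ell)$ and $d(q,x)>\ell$, then $\Delta d_q(x)\le3/\ell$.}

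Indeed, let $q'$ be the point at distance $\ell$ from $x$ on a segment from $q$ to $x$. The function $d(q,q')+d_{q'}$ is smooth near $x$ and touches $d_q$ from above there. By the usual comparison theorem, its Laplacian at $x$ is at most $2\ell^{-1}\coth1<3/\ell$.

\medskip
\noindent\textbf{(B) Existence of $\mu$-bubbles} (Gromov \cite{G}; see \cite[Proposition 2.1]{Z21} and \cite[Proposition 12]{CL}).
\emph{Let $W$ be a compact oriented Riemannian $3$-manifold with $\partial W=\partial_0W\sqcup\partial_1W$. Let $h$ be smooth in the interior of $W$, with $h\to+\infty$ at $\partial_0W$ and $h\to-\infty$ at $\partial_1W$. Then there is a region $\Omega\subset W$, containing $\partial_0W$ and disjoint from $\partial_1W$, whose relative boundary $\Sigma$ is a smooth closed embedded surface in the interior of $W$. It has mean curvature $h$ with respect to the outer normal $\nu$, and}
\begin{equation}\label{stab}
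\int_\Sigma|\nabla\phi|^2\ge\int_\Sigma\bigl(\Ric(\nu,\nu)+|\mathrm{II}|^2+\partial_\nu h\bigr)\phi^2
\qquad\text{for all }\phi\in C^\infty(\Sigma).
\end{equation}

The region minimizes $|\Sigma|-\int(\chi_\Omega-\chi_{\Omega_0})h$ for a fixed reference region $\Omega_0$, and \eqref{stab} is the second variation inequality. No curvature hypothesis is involved. On a component of $W$ that does not meet both $\partial_0W$ and $\partial_1W$, one takes $\Omega$ to be everything or nothing.

\section{The tube around one ray}

\begin{prop}\label{ray}
Let $\gamma:[0,\infty)\to M$ be a unit speed ray from $p$. Assume that for all $T,\eps>0$,
\begin{equation}\tag{H}\label{H}
\Sc\ge2\ \text{ and }\ \Ric\ge-\eps\quad\text{on }B(\gamma(t),T)\ \text{ for all large }t.
\end{equation}
Put $U=\{x:d(x,\gamma)<25\}$ and $Z=\{x:d(x,\gamma)=25\}$. Then $Z$ is bounded, and
\[
\limsup_{R\to\infty}\frac{\Vol(U\cap B(p,R))}{R}\le4\pi .
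\]
\end{prop}

We will often use that if $\gamma(s)$ is a point of $\gamma$ nearest to $x$, then $|r(x)-s|\le d(x,\gamma)$.

\emph{We may assume that $M$ is simply connected.} To see this, lift $\gamma$ to the universal cover. The lift $\tilde\gamma$ is a ray satisfying \eqref{H}; let $\tilde U,\tilde Z$ be the corresponding sets. Given $x\in U\cup Z$, lift a segment from a nearest point $\gamma(s)$ to $x$, starting at $\tilde\gamma(s)$. The covering map does not increase distances, so the endpoint $\tilde x$ satisfies $d(\tilde x,\tilde\gamma)=d(x,\gamma)$. Also $d(\tilde\gamma(0),\tilde x)\le s+25\le r(x)+50$. Hence $Z$ lies in the image of $\tilde Z$, and $U\cap B(p,R)$ lies in the image of $\tilde U\cap B(\tilde\gamma(0),R+50)$. So the proposition for $\tilde\gamma$ implies it for $\gamma$.

For the rest of this section $M$ is simply connected and \eqref{H} holds. By (A) with $\ell=3/\eps$, for all $T,\eps>0$ we have
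\begin{equation}\label{lap}
\Delta r\le\eps\ \text{ and }\ \Delta d_{\gamma(2t)}\le\eps\quad\text{on }B(\gamma(t),T)\ \text{ for all large }t.
\end{equation}

\begin{lem}[Necks]\label{neck}
Let $0<a\le1$ and $L=2+4\pi/a$. For all large $t$ there is a closed connected surface $S\subset\{t<r<t+L\}$ such that
\begin{enumerate}
\item[(a)] every path from $p$ to $\gamma(t+L)$ meets $S$;
\item[(b)] $S\subset B(z,6)$ for some point $z$ of $\gamma$;
\item[(c)] $|S|\le4\pi/(1-a^2/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By smoothing $r$, choose a smooth function $\tau$ with $|\tau-(r-t-1)|<1$ and $|\nabla\tau|\le2$, for which $0$ and $4\pi/a$ are regular values. Apply (B) with
\[
W=\{0\le\tau\le4\pi/a\}\subset\{t<r<t+L\},\qquad h=a\cot(a\tau/4).
\]
The surface $\Sigma$ bounds the region $\Omega\cup\{\tau<0\}$, which contains $p$ but not $\gamma(t+L)$. So a transverse path between these two points crosses some component $S$ of $\Sigma$ an odd number of times. Intersection numbers mod $2$ are homotopy invariant and $M$ is simply connected, so (a) holds. In particular $S$ contains a point $z\in\gamma([t,t+L])$.

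We have $|\nabla h|\le\frac12(a^2+h^2)$. If $K$ is the Gauss curvature of $S$, the Gauss equation gives
$\Ric(\nu,\nu)+|\mathrm{II}|^2=\frac12(\Sc+|\mathrm{II}|^2+h^2)-K$.
Thus \eqref{stab} implies
\begin{equation}\label{stab2}
\int_S|\nabla\phi|^2+(K-V)\phi^2\ge0,\qquad\text{where }V=\tfrac12(\Sc-a^2).
\end{equation}
For large $t$, \eqref{H} gives $V\ge1-a^2/2\ge\frac12$ on $\overline{B}(z,6)$. Once (b) is known, taking $\phi=1$ gives $(1-a^2/2)|S|\le\int_SK\le4\pi$, which is (c).

It remains to prove (b). Let $e^w$ be a positive first eigenfunction of $-\Delta_S+K-V$. Its eigenvalue is nonnegative by \eqref{stab2}. Therefore the metric $\hat g=e^{2w}g|_S$ has Gauss curvature
\[
\hat K=e^{-2w}(K-\Delta_Sw)\ge e^{-2w}(V+|\nabla w|^2).
\]
Suppose that $S\not\subset B(z,6)$, and take a $\hat g$-shortest path in $S$ from $z$ to $S\setminus B(z,6)$. It stays in $\overline B(z,6)$ and has $g$-length $\ell\ge6$. Parametrize it by $g$-arclength $s$, so that $d\hat s=e^w ds$. Put $\varphi=\sin(\pi s/\ell)$ and $\psi=e^{w/2}\varphi$. The second variation of $\hat g$-length gives
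\begin{align*}
0\le\int\Bigl[\Bigl(\frac{d\psi}{d\hat s}\Bigr)^2-\hat K\psi^2\Bigr]d\hat s
&\le\int_0^\ell\Bigl[\bigl(\varphi'+\tfrac12w'\varphi\bigr)^2-(w'\varphi)^2-\tfrac12\varphi^2\Bigr]ds\\
&\le\int_0^\ell\Bigl[\tfrac43(\varphi')^2-\tfrac12\varphi^2\Bigr]ds,
\end{align*}
where we used $(\alpha+\frac12\beta)^2-\beta^2\le\frac43\alpha^2$. Hence $\ell^2\le8\pi^2/3<36$, a contradiction.
\end{proof}

\begin{lem}[No side branches]\label{tube}
The set $Z$ is bounded.
\end{lem}

\begin{proof}
Suppose that $x\in Z$ and that $t=r(x)$ is large. Consider the excess
\[
E=r+d_{\gamma(2t)}-2t .
\]
It is nonnegative and $2$-Lipschitz, and it vanishes on $\gamma([0,2t])$.

Take $S$ from Lemma \ref{neck} with $a=1$, so that $L<15$. Follow a segment from $p$ to $x$, then a segment from $x$ to $\gamma(2t)$, and then $\gamma$ back to $\gamma(t+L)$. This path meets $S$. Its first piece lies in $\{r\le t\}$ and its last piece lies in $\{r\ge t+L\}$, so the middle piece contains a point $y\in S$. By (b), $d(x,y)>25-6$. Also $d(y,\gamma(2t))\ge2t-r(y)>t-15$. Hence
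\[
E(x)=d(x,y)+d(y,\gamma(2t))-t>4 .
\]

Now consider $F=E-e^{-4d_x}$ on $\overline B(x,26)$.
\begin{itemize}
\item Where $d_x\le1$, we have $E>2$ and so $F>0$.
\item Where $d_x=26$, we have $F\ge-e^{-104}$.
\item At a point of $\gamma$ nearest to $x$, we have $F=-e^{-100}$.
\end{itemize}
So $F$ attains its minimum at a point where $1<d_x<26$. Note that $B(x,27)\subset B(\gamma(t),77)$. For large $t$ we therefore have, at the minimum point, $\Delta d_x\le3$ by (A) with $\ell=1$, and $\Delta E\le e^{-104}$ by \eqref{lap}. It follows that
\[
\Delta F\le e^{-104}+(4\cdot3-16)\,e^{-4d_x}<0
\]
there, which is impossible.
\end{proof}

\begin{lem}[Areas of spheres]\label{area}
Let $A_R=(U\cap\{r=R\})\setminus\Cut(p)$. Then $\limsup_{R\to\infty}|A_R|\le4\pi$.
\end{lem}

\begin{proof}
Use polar coordinates $(r,\theta)$ on $M\setminus(\Cut(p)\cup\{p\})$, with $\theta$ in the unit sphere $\mathbb S^2\subset T_pM$. The volume element is $J\,dr\,d\theta$, where $\partial_r\log J=\Delta r$.

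Fix $a\in(0,1]$ and $\eps>0$. For large $R$, take $S$ from Lemma \ref{neck} with $t=R-25-L$. Let $x\in A_R$, and let $\sigma:[0,R]\to M$ be the segment from $p$ to $x$. Continue $\sigma$ by a segment to a nearest point of $\gamma$, and then along $\gamma$ to $\gamma(t+L)$. The continuation lies in $\{r\ge R-25\}$, so it misses $S$. By (a), $\sigma$ meets $S$ at a point $y$, and $t<r(y)<R$. As an interior point of $\sigma$, the point $y$ is not in $\Cut(p)$.

The arc $\sigma([t,R])$ lies in $B(\gamma(R),L+75)$, where $\Delta r\le\eps$ for large $R$ by \eqref{lap}. Hence
\[
J(y)\ge e^{-\eps(L+25)}J(x).
\]
The smooth map $\theta:S\setminus\Cut(p)\to\mathbb S^2$ has Jacobian $|\langle\nu,\nabla r\rangle|/J\le1/J$. So the area formula gives
\[
|S|\ge\int_{\mathbb S^2}\sum_{\substack{y\in S\setminus\Cut(p)\\ \theta(y)=v}}J(y)\,dv
\ge e^{-\eps(L+25)}\int_{\theta(A_R)}J(R,v)\,dv
=e^{-\eps(L+25)}|A_R| .
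\]
By (c), $\limsup_{R\to\infty}|A_R|\le4\pi e^{\eps(L+25)}/(1-a^2/2)$. Let $\eps\to0$, and then $a\to0$.
\end{proof}

The cut locus has measure zero, so $\Vol(U\cap B(p,R))=\int_0^R|A_s|\,ds$. Lemmas \ref{tube} and \ref{area} therefore prove Proposition \ref{ray}.

\section{Proof of Theorem \ref{main}}

Every ray $\gamma$ from $p$ satisfies \eqref{H}. Write $U_\gamma$ and $Z_\gamma$ for the sets in Proposition \ref{ray}, and choose $t_\gamma$ with $Z_\gamma\subset B(p,t_\gamma)$.

The unit vectors $v$ with $\exp_p(t_\gamma v)\in U_\gamma$ form an open neighborhood of $\gamma'(0)$. A segment from $p$ in such a direction stays in $U_\gamma$ after time $t_\gamma$, because it can no longer cross $Z_\gamma$. A unit vector that is not the direction of a ray has a neighborhood on which the cut distance is bounded. Since the unit sphere is compact, there are rays $\gamma_1,\dots,\gamma_m$ whose tubes $U_{\gamma_i}$ cover $M$ up to a bounded set.

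Take any $\rho\ge\max_i t_{\gamma_i}$, and let $N_i$ be the component of $\{r>\rho\}$ containing $\gamma_i((\rho,\infty))$. Then
\[
U_{\gamma_i}\cap\{r>\rho+25\}\subset N_i\subset U_{\gamma_i}.
\]
The first inclusion follows by joining a point to a nearest point of $\gamma_i$. The second holds because $N_i$ is connected and misses $Z_{\gamma_i}$.

By the first inclusion, the sets $N_i$ cover $M$ up to a bounded set. So $\{r>\rho\}$ has at most $m$ unbounded components for every large $\rho$, and the number $k$ of ends is finite.

Now fix $\rho$. At most $k$ of the sets $N_i$ are distinct. By the second inclusion and Proposition \ref{ray}, each satisfies
\[
\limsup_{R\to\infty}\frac{\Vol(N_i\cap B(p,R))}{R}\le4\pi .
\]
Summing over the distinct $N_i$ gives \eqref{sharp}. \qed

\medskip
\noindent\emph{Remark.} The noncollapsing estimate on which \cite{HL} relies is false in the generality of Theorem \ref{main}. An end $[2,\infty)\times\mathbb S^2$ with metric $ds^2+s^{-2}g_{\mathbb S^2}$ has $\Ric\ge-4s^{-2}$ and $\Sc=2s^2-10s^{-2}\ge2$, but it has finite volume.

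\end{document}
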